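\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newenvironment{pf}{\par\noindent{\bf Proof}.\ }{\hfill$\square$\par\medskip}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Type}{\operatorname{Type}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{On extreme and exposed points in the Paley--Wiener space
over two symmetric intervals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ulanovskii and Zlotnikov described the extreme and the exposed points of the
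unit ball in the space of integrable functions with spectrum in
$[-\sigma,-\rho]\cup[\rho,\sigma]$, for $\rho>\sigma/2$. Their argument rests on
the Beurling--Malliavin theorem and on a gap theorem of Mitkovski and
Poltoratski. We give a short proof in which the open mapping theorem takes the
place of both. It also covers the critical case $\rho=\sigma/2$.
\end{abstract}

\section{Introduction}

Let $X$ be a Banach space. A point $f$ of its closed unit ball is {\it extreme}
if it is not the midpoint of two distinct points of the ball. It is
{\it exposed} if some $\phi\in X^*$ of norm one takes the value $1$ at $f$ and
at no other point of the ball. We write $\Ext(X)$ and $\Exp(X)$ for the two sets
of points. Both lie on the unit sphere.

For the Hardy space $H^1$, de Leeuw and Rudin \cite{dLR} identified the extreme
points with the outer functions of norm one. Dyakonov \cite{D1,D2} treated
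spaces of polynomials and of entire functions with the $L^1$-norm. Open
questions are collected in \cite{D3}, and shift-invariant spaces are studied in
\cite{HUZZ}.

The spectrum $\Sp(f)$ of a function $f$ is the closed support of its Fourier
transform
$$
\hat f(t)=\int_\R e^{-2\pi itx}f(x)\,dx.
$$
For a compact set $S\subset\R$, put
$$
PW^1_S:=\{f\in L^1(\R):\Sp(f)\subset S\},
$$
with the norm of $L^1(\R)$. Each element of this space is an entire function:
\begin{equation}\label{inv}
f(z)=\int_S\hat f(t)e^{2\pi itz}\,dt .
\end{equation}

\begin{problem}[Dyakonov \cite{D2}]
Which functions belong to $\Ext(PW^1_S)$, and which to $\Exp(PW^1_S)$?
\end{problem}

The known answers involve the exponential type $\Type(f)$ of an entire function
$f$, and two sets of its zeros:
$$
\La(f):=\{\la\in\Cc\setminus\R: f(\la)=f(\bar\la)=0\},\qquad
\Omega(f):=\{x\in\R: f(x)=f'(x)=0\}.
$$
These definitions apply also to $f\equiv0$. (In \cite{UZ} the points of
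$\Omega(f)$ carry multiplicities, which do not affect the statements below.)
For one interval the answer is as follows.

\begin{theorem}[\cite{D1}]\label{t0}
A function $f\in PW^1_{[-\sigma,\sigma]}$ of norm one is extreme if and only if
$\Sp(f)$ contains $\sigma$ or $-\sigma$, and $\La(f)=\emptyset$. It is exposed
if and only if, in addition, $\Omega(f)=\emptyset$ and
\begin{equation}\label{wt}
\int_\R|f|\,w\,dx=\infty\quad\mbox{for every nonconstant entire $w$ with }
\Type(w)=0,\ w|_\R\ge0 .
\end{equation}
\end{theorem}

From now on
$$
S=[-\sigma,-\rho]\cup[\rho,\sigma],\qquad 0<\rho<\sigma .
$$
The two intervals split the integral (\ref{inv}) into two terms,
$$
f=f_-+f_+,\qquad f_-\in PW^1_{[-\sigma,-\rho]},\quad f_+\in PW^1_{[\rho,\sigma]}.
$$
Each term is integrable, being the convolution of $f$ with a Schwartz function.
We prove the following result.

\begin{theorem}[Long gap]\label{t1}
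Let $\sigma/2\le\rho<\sigma$ and $f\in PW^1_S$.

{\rm (A)} $f\in\Ext(PW^1_S)$ if and only if $\|f\|_1=1$ and
\begin{equation}\label{sp}
\Sp(f)\cap\{-\sigma,-\rho,\rho,\sigma\}\ne\emptyset,
\end{equation}
\begin{equation}\label{la}
\La(f_-)\cap\La(f_+)=\emptyset .
\end{equation}

{\rm (B)} $f\in\Exp(PW^1_S)$ if and only if $f\in\Ext(PW^1_S)$, condition
{\rm(\ref{wt})} holds, and
\begin{equation}\label{om}
\Omega(f_-)\cap\Omega(f_+)=\emptyset .
\end{equation}
\end{theorem}

For $\rho>\sigma/2$ this is the main theorem of Ulanovskii and Zlotnikov
(\cite{UZ}, Theorem 2), who also showed that both parts fail for
$\rho<\sigma/2$. Their results do not cover $\rho=\sigma/2$, and we have not
found this case elsewhere.

The difficulty lies in the sufficiency, where one has to rule out poles of a
quotient $h=g/f$, $g\in PW^1_S$, which is nonnegative on $\R$. In \cite{UZ} the
density of the possible poles is estimated by means of a theorem of Mitkovski
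and Poltoratski on sign changes. The Beurling--Malliavin theorem then supplies a
function of small type which cancels the poles, and each kind of pole is
excluded by a Fourier transform computation.

We show directly that $g_\pm=hf_\pm$ (Proposition \ref{p1}). Every pole of $h$
is then a common zero of $f_-$ and $f_+$, and (A) and (B) follow together. The
identity comes from one application of the open mapping theorem
(Lemma \ref{uniq}), with no densities and no counting of zeros.

The identity has a predecessor in signal theory. Logan \cite{Lo} studied when a
real bounded function with spectrum in $S$, $\sigma<2\rho$, is determined by its
sign changes. The auxiliary function $W$ of Sec.~2.3 is his device, and for real
$f$ and $\rho>\sigma/2$ Proposition \ref{p1} is essentially his result, which he
obtained by comparing densities of zeros. Lemma \ref{uniq} is related to the two
classical proofs of the Sturm--Hurwitz theorem, by orthogonality and by the
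argument principle; see \cite{PS}, Problem III.184, and \cite{EN}, Secs.~1--2.
What we add is the use of Logan's identity in Problem 1, and the short proof of
it, which reaches the critical case. The remaining steps follow the scheme of
\cite{D1} and \cite{UZ}. We prove them in full and use no result of the papers
mentioned above.

\section{Long gap: Proof of Theorem \ref{t1}}

\subsection{Auxiliary results}

Let $\Cc_+$ be the open upper half-plane. A function is called real if it is
real on $\R$. We use three textbook facts; see \cite{Bo}, Chapter 6, for the
first two and \cite{Ga}, Chapter II, for the third.

\medskip
(F1) {\it Paley--Wiener theorem.} An entire function $F$ belonging to $L^1(\R)$
or to $L^2(\R)$ has spectrum in $[a,b]$ if and only if
$\Type(e^{-\pi i(a+b)z}F)\le\pi(b-a)$.

(F2) {\it Phragm\'en--Lindel\"of theorem.} An entire function of zero type which
is bounded on a line is constant.

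(F3) {\it Factorization.} The space $H^1(\Cc_+)$ consists of the integrable
functions with spectrum in $[0,\infty)$. If $F\in H^1(\Cc_+)$ is entire and
$F\not\equiv0$, then $\log|F|\in L^1(dt/(1+t^2))$ and $F=e^{2\pi i\alpha z}BO$
in $\Cc_+$. Here $\alpha\ge0$, $B$ is the Blaschke product over the zeros of $F$
in $\Cc_+$, $O\in H^1(\Cc_+)$, and $\log|O|$ is the Poisson integral of
$\log|F|$.
\medskip

For $f\in PW^1_S$, let $M(f)$ be the set of measurable functions $h\ge0$ on $\R$
with $hf\in PW^1_S$. Functions which agree a.e.\ are identified. The next two
lemmas are standard, cf.\ \cite{D1}; the second is a form of M.~G.~Krein's
theorem on entire functions of bounded type.

\begin{lemma}\label{crit}
Let $f\in PW^1_S$ and $\|f\|_1=1$.

{\rm(i)} $f$ is extreme if and only if every bounded $h\in M(f)$ is constant.

{\rm(ii)} $f$ is exposed if and only if every $h\in M(f)$ is constant.
\end{lemma}

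\begin{pf}
By the Hahn--Banach theorem, a functional of norm one is integration against a
function of modulus at most $1$. Since $f\ne0$ a.e., the only such functional
with $\phi(f)=1$ is $\phi(g)=\int_\R g\bar f/|f|$. A point $g$ of the unit ball
satisfies $\phi(g)=1$ exactly when $\|g\|_1=1$ and $g/f\ge0$ a.e. This gives
(ii).

If $f=(g_1+g_2)/2$ with $\|g_j\|_1\le1$, then $\phi(g_j)=1$. So $\|g_j\|_1=1$
and $g_j=h_jf$, where $h_j\in M(f)$ and $h_1+h_2=2$. The $h_j$ are bounded, and
if they are constant then $g_1=g_2=f$. Conversely, let $h\in M(f)$ be bounded
and nonconstant, and put $c=\int_\R h|f|$. For small $\varepsilon>0$ the
functions $(1\pm\varepsilon(h-c))f$ are distinct, have norm one, and have
midpoint $f$.
\end{pf}

\begin{lemma}\label{type}
Let $F,G\in PW^1_{[a,b]}$, and let $\Sp(F)$ contain $a$ or $b$. If $h=G/F$ is
entire and real, then $\Type(h)=0$.
\end{lemma}

\begin{pf}
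The quotient does not change if $F$ and $G$ are both conjugated on $\R$, or both
multiplied by an exponential. So we may assume that $a=0\in\Sp(F)$, and also
that $G\not\equiv0$. Factor $F$ and $G$ by (F3). For $F$ we have $\alpha=0$,
because $BO\in H^1(\Cc_+)$ gives $\Sp(F)\subset[\alpha,\infty)$. The Blaschke
product of $F$ divides that of $G$, because $h$ is entire. Hence
$$
\log|h(z)|\le\frac1\pi\int_\R\frac{|\im z|}{|z-t|^2}\,\log^+|h(t)|\,dt,
\qquad\mbox{where}\quad \int_\R\frac{\log^+|h(t)|}{1+t^2}\,dt<\infty .
$$
This holds in $\Cc_+$, and by symmetry in $\Cc\setminus\R$.

Let $|z_0|=R\ge1$, and average over the disk $|z-z_0|<R$. The kernel
$|\im z|/|z-t|^2$ is at most $1/|z-t|$, so its average is at most $2/R$. For
$|t|>4R$ the kernel is at most $8R/t^2$. Since $\log|h|$ is subharmonic, we get
$$
\log|h(z_0)|\le CR\int_\R\frac{\log^+|h(t)|}{R^2+t^2}\,dt
$$
with an absolute constant $C$. By dominated convergence, the right-hand side is
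$o(R)$ as $R\to\infty$.
\end{pf}

The length of the gap enters the proof only through the following statement.

\begin{proposition}[Long gap]\label{p1}
Let $\sigma/2\le\rho<\sigma$, $f\in PW^1_S$, $h\in M(f)$ and $g=hf$. Then
$g_+=hf_+$ and $g_-=hf_-$ a.e.\ on $\R$.
\end{proposition}

\subsection{Real zeros of functions with spectral gap}

\begin{lemma}\label{uniq}
Let $u\in PW^1_S$ and $W\in PW^1_{[-\rho,\rho]}$ be real, and $u\not\equiv0$.
If $W$ vanishes at every real zero of $u$, then $W\equiv0$.
\end{lemma}

\begin{pf}
Put $G:=u_+W\in PW^1_{[0,\sigma+\rho]}$. Since $u$ is real, on $\R$ we have
$u_-=\overline{u_+}$, and so $2\re G=uW$. The function $G$ has three properties.

\smallskip
(a) $\int_\R G=\hat G(0)=0$, since $\hat G$ is continuous and vanishes on
$(-\infty,0)$.

(b) $G(z)\to0$ as $z\to\infty$ in $\Cc_+\cup\R$. This is the Riemann--Lebesgue
lemma: in (\ref{inv}), approximate $\hat G$ in $L^1(0,\sigma+\rho)$ by step
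functions.

(c) If $x\in\R$ and $\re G(x)=0$, then $G(x)=0$. Indeed, $u(x)W(x)=0$ implies
$W(x)=0$, by the hypothesis.
\smallskip

Suppose that $W\not\equiv0$. Then $uW\not\equiv0$, both factors being entire.
By (a), $\re G$ takes both signs on $\R$, and hence in $\Cc_+$. The set
$G(\Cc_+)$ is connected, so it meets the imaginary axis. It is also open, so it
contains a nonzero point of that axis.

By (b), the set $K:=G(\Cc_+)\cup G(\R)\cup\{0\}$ is compact. Let $\zeta$ be a
point of $K\cap i\R$ of largest modulus. We have just seen that $\zeta\ne0$, and
so $\zeta\notin G(\R)$ by (c). Thus $\zeta$ lies in the open set $G(\Cc_+)$.
But then $(1+\varepsilon)\zeta\in K\cap i\R$ for small $\varepsilon>0$, contrary
to the choice of $\zeta$.
\end{pf}

\subsection{Proof of Proposition \ref{p1}}

Since $S=-S$, the space $PW^1_S$ contains the real and imaginary parts (taken on
$\R$) of its elements. Moreover $\re g=h\re f$, $\im g=h\im f$, and the maps
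$f\mapsto f_\pm$ are linear. So we may assume that $f$ and $g$ are real, and
that $f\not\equiv0$. On $\R$, set
\begin{equation}\label{W}
W:=\im\bigl(g_+\overline{f_+}\,\bigr)=\frac{g_+f_--g_-f_+}{2i}
=\frac{g_+f-gf_+}{2i}.
\end{equation}
The first expression shows that $W$ is real. The second shows that $W$ is
integrable and
$$
\Sp(W)\subset[\rho,\sigma]+[-\sigma,-\rho]=[\rho-\sigma,\sigma-\rho]
\subset[-\rho,\rho].
$$
The third shows that $W$ vanishes at the common real zeros of $f$ and $g$.

Take $u:=f+g=(1+h)f\not\equiv0$. We have $fg=hf^2\ge0$ a.e., so $fg\ge0$
everywhere on $\R$ by continuity. Hence every real zero of $u$ is a common zero
of $f$ and $g$, and Lemma \ref{uniq} gives $W\equiv0$. By (\ref{W}), this means
that $g_+=hf_+$ a.e. Subtracting from $g=hf$, we get $g_-=hf_-$.
\hfill$\square$

\subsection{Proof of necessity in Theorem \ref{t1}}

Here $\rho\in(0,\sigma)$ may be arbitrary. Let $\|f\|_1=1$. By Lemma \ref{crit},
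exposed points are extreme, and it is enough to find a nonconstant $h\in M(f)$
whenever one of (\ref{wt})--(\ref{om}) fails, with $h$ bounded in the case of
(\ref{sp}) or (\ref{la}).

\medskip
1. If (\ref{sp}) fails, then $\Sp(f)$ is a compact subset of the interior of
$S$. Take $h(x)=1+\cos\varepsilon x$ with a small $\varepsilon>0$.

\medskip
2. If (\ref{la}) or (\ref{om}) fails, choose $\la$ in the corresponding
intersection and take
$$
h(z)=\frac1{(z-\la)(z-\bar\la)} .
$$
The functions $hf_\pm$ are entire, and $|hf_\pm|\le|f_\pm|$ outside a disk. By
(F1), $hf_\pm\in PW^1_S$, so $h\in M(f)$. If $\la\notin\R$, then $h$ is bounded
on $\R$.

\medskip
3. If (\ref{wt}) fails for a function $w$, take $h=w$. The function $g:=wf$ is
integrable, so $g\in PW^1_{[-\sigma,\sigma]}$ by (F1). We must check that the
gap is preserved. Write $g=g_1+g_2$, where $g_1$ and $g_2$ are the integrals of
$\hat g(t)e^{2\pi itz}$ over $[0,\sigma]$ and over $[-\sigma,0]$, and consider
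the entire function
$$
E:=wf_+-g_1=g_2-wf_- .
$$
Since $f_+,g_1$ are bounded in the upper half-plane and $f_-,g_2$ in the lower
one, $\Type(E)=0$. As $y\to+\infty$, we have
$f_\pm(\pm iy)=O(e^{-2\pi\rho y})$, $g_1(iy)\to0$ and $g_2(-iy)\to0$. So $E$
tends to $0$ at both ends of the imaginary axis, and $E\equiv0$ by (F2). Thus
$wf_+=g_1$ and $wf_-=g_2$ belong to $L^2(\R)$. Since $\Type(w)=0$, (F1) places
their spectra in $[\rho,\sigma]$ and $[-\sigma,-\rho]$. Hence $w\in M(f)$.
\hfill$\square$

\subsection{Proof of sufficiency in parts (A) and (B)}

In both parts $\|f\|_1=1$ and $f$ satisfies (\ref{sp}) and (\ref{la}); in part
(B) this follows from Sec.~2.4. Let $h\in M(f)$, with $h$ bounded in part (A).
By Lemma \ref{crit}, we need to show that $h$ is constant.

Put $g=hf$. Then $h=g/f$ extends to a meromorphic function with
$h(\bar z)=\overline{h(z)}$. By Proposition \ref{p1}, the functions
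$hf_\pm=g_\pm$ are entire. So at a pole of $h$ of order $m$, both $f_-$ and
$f_+$ vanish to order at least $m$.

Nonreal poles of $h$ come in conjugate pairs, so they are excluded by
(\ref{la}). In part (A) there are no real poles, since $h$ is bounded on $\R$.
In part (B) a real pole would have even order, since $h\ge0$ on $\R$, and this
is excluded by (\ref{om}). Hence $h$ is entire.

By (\ref{sp}), Lemma \ref{type} applies to one of the pairs $(f_+,g_+)$,
$(f_-,g_-)$. Therefore $\Type(h)=0$. In part (A), $h$ is constant by (F2). In
part (B), it is constant by (\ref{wt}), because
$\int_\R|f|h=\|g\|_1<\infty$. Theorem \ref{t1} is proved.
\hfill$\square$

\section{Short gap: An example}

The restriction $\rho\ge\sigma/2$ cannot be relaxed (\cite{UZ}, Theorem 4). For
part (A) this can be seen quickly by modifying the example given for part (B) in
\cite{UZ}, Sec.~3.2.

Let $\rho<\sigma/2$. After a dilation, $\rho=1-\varepsilon$ and
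$\sigma=2+\varepsilon$ with $0<\varepsilon<1$. The function
$\varphi(z)=z^{-2}\sin^2(\pi\varepsilon z)$ has spectrum
$[-\varepsilon,\varepsilon]$. Put
$$
g(z)=c\,\varphi(z)\sin2\pi z,\qquad f(z)=(2+\cos2\pi z)\,g(z),
$$
with $c>0$ chosen so that $\|f\|_1=1$. Then $f,g\in PW^1_S$ and
$\sigma\in\Sp(f)$. The function
$$
f_+(z)=\frac c{4i}\,\varphi(z)\,e^{2\pi iz}\bigl(4+e^{2\pi iz}\bigr)
$$
has no zeros in $\Cc_+$, so $\La(f_+)=\emptyset$. Thus (\ref{sp}) and (\ref{la})
hold. However, $g/f=1/(2+\cos2\pi x)$ is a bounded nonconstant element of
$M(f)$, so $f$ is not extreme.

\end{document}
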